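\documentclass[DIV=12,10pt]{scrartcl}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\bb}{\mathcal{B}}

\title{Quasipolynomiality of conjugacy class diameters follows from a packing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smolensky proved that the diameter of the Cayley graph generated by all permutations of a fixed cycle type in $S_n$ is eventually an affine function of $n$ on residue classes. We give a shorter proof, in which a single packing formula replaces his dictionary of words and the linear program built on it. The argument also covers finite unions of classes, and it confirms two slopes that had been observed numerically.
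\end{abstract}

\section*{Introduction}

Let $\lambda=(\lambda_1,\ldots,\lambda_h)$, with $h\geqslant1$ and all $\lambda_i\geqslant 2$, be a cycle type in which fixed points are not recorded. The permutations of type $\lambda$ in $S_n$ generate a subgroup $G_n$. We study the diameter $D_n$ of the resulting Cayley graph when $n$ grows and $\lambda$ does not change.

\begin{definition}
Following \cite{Smo}, we call $(D_n)$ \emph{eventually affine PORC} (polynomial on residue classes) when $D_{n+P}=D_n+Q$ for some positive integers $P,Q$ and all large $n$. The ratio $Q/P$ is the \emph{slope}.
\end{definition}

Our purpose is to give a short proof of a recent theorem of A.~Smolensky.

\begin{theorem}[{\cite[Theorem~1]{Smo}}]
\label{thm:main}
Whatever the non-trivial type $\lambda$, the sequence $(D_n)$ is eventually affine PORC.
\end{theorem}

His extension to finite unions of classes is recovered in Section~\ref{sec:unions}. Earlier results gave either the order of growth or formulas for particular types (see \cite{Smo} for a fuller list):
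\begin{itemize}
\item The bound $D_n=O(n)$ for classes in $A_n$ is due to M.~Liebeck and A.~Shalev \cite{LS}.
\item For a single cycle, H.~Kishnani, R.~Kundu and S.~C.~Mishra \cite{KKM1,KKM2} determined the largest $n$ for which every element of $A_n$ is a product of a prescribed number of generators.
\end{itemize}

The only earlier proof of the general case known to us is the one in \cite{Smo}. Its difficult step is to show that, among products of generators consisting of disjoint $r$-cycles, the best number of $r$-cycles per generator is attained. For this, words are sorted by a vector of residues modulo $r+1$ and by a defect, a finite dictionary of minimal words is chosen, every word is shown to be dominated by a union of dictionary words, and a linear program over the dictionary is optimized.

We replace this construction with an exact formula (Lemma~\ref{lem:formula}), which rests on two observations. First, by parity, a connected word that beats a certain basic rate always does so by the same amount. It is therefore enough to count such words, and no defect has to be recorded. Second, once everything is repeated $r+1$ times, each remaining factor can be used separately at the basic rate, so no residues have to be matched. What is left is a fact about packing multisets, which follows by subtracting one packing from another.

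The rest of the plan is Smolensky's. In particular, the two cycle factorizations in Lemma~\ref{lem:cycles}, the use of Hurwitz's inequality and Dickson's lemma, the cyclic shifts in Lemma~\ref{lem:rate} and the concluding monotonicity argument all come from \cite{Smo}. Here the two factorizations are derived from one identity, and the shifts are applied to conjugacy classes instead of words. No result of \cite{Smo} is assumed.

\section{Proof of Theorem~\ref{thm:main}}

A \emph{type} is a finite, possibly empty, multiset of integers $\geqslant2$, called its parts. Types are added as multisets, $q\mu$ is the sum of $q$ copies of $\mu$, and $r^s$ is the type with $s$ parts equal to $r$. In the group $S_\infty$ of finitely supported permutations, composed from right to left, put
\begin{align*}
& \cc_\mu && \text{the conjugacy class of type $\mu$,}\\
& \bb_\mu=\prod_{\ell\in\mu}\cc_{(\ell)} && \text{the products of possibly overlapping cycles with lengths $\mu$,}\\
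& \delta(\mu)=\sum_{\ell\in\mu}(\ell-1) && \text{the transposition length of the elements of $\cc_\mu$.}
\end{align*}
Conjugacy classes commute as subsets, so the order of the factors in $\bb_\mu$ is immaterial, and $\cc_\lambda^{\,q}\subseteq\bb_\lambda^{\,q}=\bb_{q\lambda}$. The elements of $\cc_\lambda$ are called \emph{generators}; the inverse of a generator is a generator. Let $b=\sum_i\lambda_i$ and $d=\delta(\lambda)$, so that $1\leqslant d<b$.

Fix $r\geqslant2$ until the end of Lemma~\ref{lem:rate}, and write $\mu\to s$ if $\bb_\mu$ contains a permutation of type $r^s$. Factorizations can be placed on disjoint sets of letters, so
\begin{equation}
\label{eq:add}
\mu\to s\ \text{ and }\ \mu'\to s'\quad\text{imply}\quad \mu+\mu'\to s+s'.
\end{equation}

\begin{lemma}\leavevmode
\label{lem:cycles}
\begin{enumerate}
\item If the parts of $\mu$ sum to at most $m$, then every $m$-cycle equals $zf$, where $z$ is a cycle of length $m-\delta(\mu)$, $f\in\cc_\mu$, and both move only letters of the given cycle.
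\item For every $\ell\geqslant2$ we have $\ell^{\,r+1}\to\ell-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A permutation $f$ of type $\mu$ on $m$ letters has $k=m-\delta(\mu)$ cycles, fixed points included. Choose a letter $y_i$ in each and let $z=(y_1,\ldots,y_k)$. Starting at $y_i$, the permutation $zf$ runs through the cycle of $f$ containing $y_i$ and then passes to $z(y_i)$. So $zf$ is an $m$-cycle, and all $m$-cycles on these letters are conjugate.

(2) Let $c$ be a cycle of length $r(\ell-1)+1$. Applying (1) repeatedly with $\mu=(\ell)$ writes $c$ as a product of $r$ cycles of length $\ell$. Applying it once with $\mu=r^{\ell-1}$ gives an $\ell$-cycle $z$ such that $z^{-1}c$ has type $r^{\ell-1}$.
\end{proof}

The factorizations in (2) satisfy $(r+1)s=\delta(\mu)$, which is the basic rate mentioned in the introduction. The next lemma is Hurwitz's inequality \cite{Hur} together with its parity condition. We recall the standard proof by joins and cuts (compare \cite{GJ}).

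\begin{lemma}
\label{lem:hurwitz}
Suppose that cycles with lengths $\mu$ generate a transitive group on a finite set $V$, and that their product $g$ has type $r^s$. Then $(r+1)s-\delta(\mu)$ is even and at most $2$.
\end{lemma}
\begin{proof}
Expand the cycles into transpositions of $V$, so that $g=t_1\cdots t_\delta$ with $\delta=\delta(\mu)$. The permutations $g_i=t_i\cdots t_1g$ lead from $g_0=g$ to $g_\delta=1$, and each step joins two cycles or cuts one in two. In total the number of cycles, fixed points included, grows by $(r-1)s$. Hence $\delta=(r-1)s+2j$, where $j$ is the number of joins, and $(r+1)s-\delta=2(s-j)$.

The group $H_i=\langle g,t_1,\ldots,t_i\rangle$ has at least $s$ orbits for $i=0$ and one orbit for $i=\delta$. Step $i$ lowers the number of orbits by at most one. When it does, the letters of $t_i$ lie in different orbits of $H_{i-1}$, hence in different cycles of $g_{i-1}\in H_{i-1}$, so the step is a join. Thus $j\geqslant s-1$.
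\end{proof}

\begin{definition}
A type $\tau$ is \emph{tight} if $\tau\to s$ with $(r+1)s=\delta(\tau)+2$. Such a type is non-empty. Let $p(\mu)$ be the largest number of tight types, repetitions allowed, whose sum is contained in $\mu$, and put
\[
W(\mu)=\delta(\mu)+2p(\mu).
\]
\end{definition}

\begin{lemma}[Packing formula]
\label{lem:formula}
Let $\mu$ be any type.
\begin{enumerate}
\item If $\mu\to s$, then $(r+1)s\leqslant W(\mu)$.
\item $(r+1)\mu\to W(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a factorization witnessing $\mu\to s$, and sort its cycles by the orbits of the group they generate, keeping their order. This gives $\mu=\sum\mu_i$ and $s=\sum s_i$, with $\mu_i\to s_i$ witnessed by a transitive factorization. By Lemma~\ref{lem:hurwitz}, either $(r+1)s_i\leqslant\delta(\mu_i)$ or $(r+1)s_i=\delta(\mu_i)+2$. In the second case $\mu_i$ is tight, so this case occurs at most $p(\mu)$ times. Now sum over $i$.

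(2) Write $\mu=\tau_1+\cdots+\tau_{p(\mu)}+\rho$ with all $\tau_i$ tight. By \eqref{eq:add}, tightness gives $(r+1)\tau_i\to\delta(\tau_i)+2$, and Lemma~\ref{lem:cycles}(2), applied to each part of $\rho$, gives $(r+1)\rho\to\delta(\rho)$. Add these relations.
\end{proof}

The next lemma holds with any family of non-empty types in place of the tight ones. Its proof adapts the usual subtraction argument for Gordan's lemma. We use Dickson's lemma \cite{Dic}: every infinite sequence $u_1,u_2,\ldots$ in $\mathbb{Z}_{\geqslant0}^k$ has terms with $i<j$ and $u_i\leqslant u_j$ in all coordinates. (To see this, pass to a non-decreasing subsequence in each coordinate in turn.)

\begin{lemma}
\label{lem:max}
The ratio $W(q\lambda)/q$ attains a maximum over the positive integers $q$.
\end{lemma}
\begin{proof}
Consider only types whose parts occur in $\lambda$, and view them as vectors of multiplicities. By Dickson's lemma, finitely many of the tight ones are minimal under inclusion, say $\tau_1,\ldots,\tau_k$. Every tight type in a packing can be shrunk to a minimal one, so for each $q$ we can choose a decomposition
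\begin{equation}
\label{eq:packing}
q\lambda=x_1\tau_1+\cdots+x_k\tau_k+\rho,\qquad x_1+\cdots+x_k=p(q\lambda).
\end{equation}
If there is no maximum, then infinitely many $q$ are \emph{records}, meaning that their ratio strictly exceeds all earlier ratios. Dickson's lemma gives two records $q<q'$ whose decompositions satisfy $x_i\leqslant x_i'$ for all $i$ and $\rho\subseteq\rho'$. Subtracting one from the other packs $p(q'\lambda)-p(q\lambda)$ tight types into $(q'-q)\lambda$. Hence
\[
W(q'\lambda)\leqslant W(q\lambda)+W\big((q'-q)\lambda\big).
\]
The ratio at $q'$ is thus at most a weighted mean of the ratios at $q$ and $q'-q$, which is impossible for a record.
\end{proof}

We may now define the positive number
\[
\Gamma_r=\frac1{r+1}\,\max_{q\geqslant1}\frac{W(q\lambda)}{q}.
\]

\begin{lemma}
\label{lem:rate}
If a product of $q\geqslant1$ generators has type $r^s$, then $s\leqslant q\Gamma_r$. Equality holds for some such product, say with $q=q_r$ and $s=s_r$.
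\end{lemma}
\begin{proof}
The inequality is Lemma~\ref{lem:formula}(1) for $\mu=q\lambda$. For equality, take $q$ attaining the maximum and put $t=(r+1)q$. Lemma~\ref{lem:formula}(2) says that $\bb_\lambda^{\,t}$ contains a permutation of type $r^s$ with $s=W(q\lambda)=t\Gamma_r$.

Divide the letters into $h$ infinite blocks, so that the direct product of $h$ copies of $S_\infty$ becomes a subgroup of $S_\infty$. Each of the $h$ cyclic shifts of $\cc_{(\lambda_1)}\times\cdots\times\cc_{(\lambda_h)}$ then lies in $\cc_\lambda$. Multiplying these $h$ sets coordinate by coordinate gives
\begin{equation}
\label{eq:shift}
\underbrace{\bb_\lambda\times\cdots\times\bb_\lambda}_{h}\subseteq\cc_\lambda^{\,h}.
\end{equation}
Taking $t$-th powers, we find a permutation of type $r^{hs}$ in $\cc_\lambda^{\,ht}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$, the non-trivial normal subgroup $G_n$ of $S_n$ is $A_n$ for even $d$ and $S_n$ for odd $d$. Let $\alpha$ be the largest of the numbers
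\[
\frac1d\qquad\text{and}\qquad\frac1{r\Gamma_r}=\frac{q_r}{rs_r}\quad(2\leqslant r<b).
\]
Let $P$ be a positive common multiple of $d$ and these $rs_r$. Then $Q=\alpha P$ is a positive integer.

\emph{Lower bound.} The group $G_n$ contains a cycle of odd length at least $n-1$. This cycle needs at least $n-2$ transpositions, hence at least $(n-2)/d$ generators. The group also contains the permutations of type $r^s$ with $s=2\lfloor n/(2r)\rfloor$, which need at least $s/\Gamma_r$ generators by Lemma~\ref{lem:rate}. So $D_n-\alpha n$ is bounded below.

\emph{Upper bound.} We claim that, for large $n$, every $g\in G_n$ can be multiplied by at most $Q$ generators from $S_n$ so as to fix at least $P$ letters. Sort the letters into $b$ sets according to the length of their cycle in $g$: length $1,\ldots,b-1$, or at least $b$. If $n\geqslant2b^2P$, one of these sets has at least $2bP$ letters. If it is the set of fixed points, there is nothing to do.

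If it is the set for a length $2\leqslant r<b$, choose $P/r$ of the $r$-cycles of $g$. As $s_r$ divides $P/r$, Lemma~\ref{lem:rate} lets us cancel them with $Pq_r/(rs_r)\leqslant Q$ generators. Up to relabelling, one factorization serves for all $g$, so it fits in $S_n$ once $n$ is large.

If it is the last set, apply Lemma~\ref{lem:cycles}(1) with $\mu=\lambda$. One generator shortens a cycle of length at least $b$ by $d$ and creates at least $d$ fixed points. The last set loses at most $d+b-1<2b$ letters in the process, so this can be done $P/d\leqslant Q$ times. The claim follows.

An element of $G_n$ fixing $P$ letters is conjugate in $S_n$ to an element of $G_{n-P}$, and conjugation preserves word length. Therefore $D_n\leqslant D_{n-P}+Q$ for all large $n$.

\emph{Conclusion.} Along each of the $P$ residue classes, the integers $PD_n-Qn$ are bounded below and eventually non-increasing. They are therefore eventually constant, which means that $D_{n+P}=D_n+Q$ for all large $n$.
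\end{proof}

\section{Unions of conjugacy classes}
\label{sec:unions}

Lemmas~\ref{lem:cycles}--\ref{lem:formula} do not mention $\lambda$, so little changes when several types are allowed.

\begin{corollary}[{\cite[Corollary~1]{Smo}}]
If the generators are all permutations of finitely many fixed non-trivial types $\lambda^{(1)},\ldots,\lambda^{(v)}$, the diameters are again eventually affine PORC.
\end{corollary}
\begin{proof}
For fixed $r$, let $w(q)$ be the maximum of $W\big(\sum_jy_j\lambda^{(j)}\big)$ over non-negative integers $y_j$ with sum $q$. For each $q$, choose a maximizing vector $(y_j)$ and decompose $\sum_jy_j\lambda^{(j)}$ as in \eqref{eq:packing}, using the minimal tight types whose parts occur in the $\lambda^{(j)}$. If $w(q)/q$ had infinitely many records, Dickson's lemma, applied to the $y_j$, the $x_i$ and $\rho$ together, would give records $q<q'$ whose decompositions can be subtracted. Then $w(q')\leqslant w(q)+w(q'-q)$, a contradiction as before. So we can put $\Gamma_r=\frac1{r+1}\max_q w(q)/q$.

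The inequality in Lemma~\ref{lem:rate} again follows from Lemma~\ref{lem:formula}(1), and Lemma~\ref{lem:formula}(2) gives a sum $\mu$ of $t\geqslant1$ generating types with $\mu\to t\Gamma_r$. Let $h_j$ be the number of parts of $\lambda^{(j)}$, let $h$ be a common multiple of the $h_j$, and divide the letters into $h$ infinite blocks. Applying \eqref{eq:shift} to $h_j$ blocks at a time shows that the direct product of $h$ copies of $\bb_{\lambda^{(j)}}$ lies in $\cc_{\lambda^{(j)}}^{\,h}$. Multiplying these inclusions over the $t$ summands of $\mu$, we get a product of $ht$ generators of type $r^{ht\Gamma_r}$. Thus Lemma~\ref{lem:rate} holds for the union.

Finally, let $b$ be the largest support size of a generator and let $d=\max_j\delta(\lambda^{(j)})$. For large $n$ the generated group is $A_n$ if all generators are even, and $S_n$ otherwise. The proof of Theorem~\ref{thm:main} now applies, with long cycles shortened by a type for which $\delta(\lambda^{(j)})=d$.
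\end{proof}

\section{Explicit slopes for small types}

This section is not needed for the proofs above. Put $\pi_r=\max_q p(q\lambda)/q$, where tightness refers to $r$. The slope $\alpha$ found in the proof of Theorem~\ref{thm:main} is the reciprocal of the least of the numbers
\[
d\qquad\text{and}\qquad r\Gamma_r=\frac{r}{r+1}\,(d+2\pi_r)\quad(2\leqslant r<b).
\]
On the basis of computed diameters, \cite[Section~3]{Smo} suggests the slope $2/9$ for $\lambda=(5,2)$ and $3/16$ for $\lambda=(6,2)$. Both can now be checked by hand. For $\lambda=(\ell,2)$ with $\ell=5,6$ we have $d=\ell$ and $b=\ell+2$, and three observations suffice:
\begin{itemize}
\item An $r$-cycle is a product of $r-1$ transpositions, so $2^{r-1}$ is tight and $\pi_r\geqslant1/(r-1)$.
\item For $r=\ell-2$ this is an equality. Indeed, a tight type has $\delta\equiv r-1\pmod{r+1}$, while each part $\ell$ contributes $r+1$ to $\delta$. So a tight type contained in $q\lambda$ has at least $r-1$ parts equal to $2$.
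\item For $\ell=6$ and $r=3$, a transposition cuts a $6$-cycle into two $3$-cycles. Hence $\lambda$ is itself tight and $\pi_3\geqslant1$.
\end{itemize}
They give the following lower bounds for $r\Gamma_r$, of which the bold ones are exact by the second observation.
\[
\begin{array}{c|cccccc}
r & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
\lambda=(5,2) & 14/3 & \mathbf{9/2} & 68/15 & 55/12 & 162/35 & \text{--}\\
\lambda=(6,2) & 16/3 & 6 & \mathbf{16/3} & 65/12 & 192/35 & 133/24
\end{array}
\]
In each row the bold entry is minimal and smaller than $d$, so the slopes are indeed $2/9$ and $3/16$.

\section*{Acknowledgements and AI use declaration}

The theorem, its extension to unions and the overall plan of proof are due to A.~Smolensky. This note was written by Claude, an AI model. Unlike the original argument, the one given here has not been checked in a proof assistant.

\begin{thebibliography}{KKM22b}

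\bibitem[Dic13]{Dic}
L.~E.~Dickson, \emph{Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors}, Amer. J. Math. \textbf{35} (1913), 413--422.

\bibitem[GJ97]{GJ}
I.~P.~Goulden and D.~M.~Jackson, \emph{Transitive factorizations into transpositions and holomorphic mappings on the sphere}, Proc. Amer. Math. Soc. \textbf{125} (1997), 51--60.

\bibitem[Hur91]{Hur}
A.~Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten}, Math. Ann. \textbf{39} (1891), 1--60.

\bibitem[KKM22a]{KKM1}
H.~Kishnani, R.~Kundu and S.~C.~Mishra, \emph{Alternating groups as products of cycle classes}, arXiv:2207.03165, 2022.

\bibitem[KKM22b]{KKM2}
H.~Kishnani, R.~Kundu and S.~C.~Mishra, \emph{Alternating groups as products of cycle classes -- II}, arXiv:2210.15354, 2022.

\bibitem[LS01]{LS}
M.~W.~Liebeck and A.~Shalev, \emph{Diameters of finite simple groups: sharp bounds and applications}, Ann. of Math. (2) \textbf{154} (2001), 383--406.

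\bibitem[Smo26]{Smo}
A.~Smolensky, \emph{Cayley graph diameters for fixed cycle types are eventually quasipolynomial}, arXiv:2610.08385, 2026.

\end{thebibliography}

\end{document}
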